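\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\vth}{\vartheta}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp logarithmic exponent]{The sharp logarithmic exponent for the $2$-variation of circular means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B15, 42B25, 42B35}
\keywords{Circular averages, variation norm bounds, square functions, local smoothing}

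\begin{abstract}
For $2<p\le4$ we show that the local $2$-variation operator for circular means has $L^p$ norm $O((\log\la)^{1/2-1/p}(\log\log\la)^{1/2})$ on functions of exponential type $\la$. Up to the iterated logarithm this matches the lower bound of Beltran, Carbery, Roncal and Seeger, and it determines the exponent of $\log\la$. If the variation is replaced by the $H^{1/2}$ norm, the iterated logarithm is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A_tf(x)$ be the mean of $f$ over the circle of radius $t$ centered at $x\in\R^2$. Put $I=[1,2]$, and for a function $h$ on $I$ let
\[
|h|_{V_r}=\sup_{N}\ \sup_{\substack{t_1<\dots<t_N\\ t_i\in I}}\Big(\sum_{i=1}^{N-1}|h(t_{i+1})-h(t_i)|^r\Big)^{1/r}.
\]
We write $V_r^IAf(x)$ for this seminorm of the function $t\mapsto A_tf(x)$.

Jones, Seeger and Wright \cite{JSW} strengthened Bourgain's circular maximal theorem \cite{Bourgain} by showing that $V_r^IA$ is bounded on $L^p$ for $2<p\le4$ and $r>2$; see \cite{BORSS} for further results. Beltran, Carbery, Roncal and Seeger \cite{BCRS} proved that this breaks down at $r=2$. To measure by how much, they let $E(\la)$ be the space of distributions with Fourier support in $\{|\xi|\le\la\}$ and set
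\[
B_p(\la)=\sup\big\{\|V_2^IAf\|_p:\ f\in E(\la),\ \|f\|_p\le1\big\}.
\]
Their main result \cite[Theorem 1.2]{BCRS} says that for $p>2$ and large $\la$
\begin{equation}\label{eq:lower}
B_p(\la)\ge c_p(\log\la)^{\frac12-\frac1p}.
\end{equation}

For $p>4$ the growth of $B_p(\la)$ is polynomial. For $2<p\le4$ the upper bound recorded in \cite{BCRS}, which goes back to \cite{JSW} and \cite{Carbery}, is an unspecified power of $\log\la$. One can do better by combining the recent logarithmic local smoothing estimate in \cite[Theorem 1.2]{OpenAI} (see also \cite{Wang}) with the embedding $W^{1/2,p}(I)\subset V_2$ of Friz and Victoir \cite{FV}. This gives $B_p(\la)\lc(\log\la)^{1-2/p}$, which is still the square of \eqref{eq:lower}. We show that the true exponent is the one in \eqref{eq:lower}.

\begin{thm}\label{thm:exponent}
For $2<p\le4$,
\[
\lim_{\la\to\infty}\frac{\log B_p(\la)}{\log\log\la}=\frac12-\frac1p.
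\]
\end{thm}

This follows from \eqref{eq:lower} and the first part of the next theorem.

\begin{thm}\label{thm:main}
Let $2<p\le4$ and $\la\ge2^{10}$.

\textup{(i)} There is a constant $C_p$ such that
\[
B_p(\la)\le C_p(\log\la)^{\frac12-\frac1p}(\log\log\la)^{\frac12}.
\]

\textup{(ii)} If $\upsilon\in C_c^\infty((1,2))$, then for all $f\in L^p\cap E(\la)$
\[
\Big(\int_{\R^2}\big\|\upsilon(t)A_tf(x)\big\|_{H^{1/2}_t(\R)}^p\ud x\Big)^{1/p}\le C_{p,\upsilon}(\log\la)^{\frac12-\frac1p}\|f\|_p.
\]
\end{thm}

The proof of \eqref{eq:lower} actually bounds from below the $L^p(B^{1/2}_{2,\infty})$ norm, which is dominated by the norm in (ii); see \cite[Remark 2.4]{BCRS}. Hence the bound in (ii) is optimal. We do not know whether the factor $(\log\log\la)^{1/2}$ can be removed from (i).

Part (i) is not a formal consequence of part (ii), because $H^{1/2}$ does not embed in $V_2$. For functions of exponential type $\la$ the embedding costs $(\log\la)^{1/2}$, and at $p=2$ this loss really occurs (Remark \ref{rem:p2}). For $p>2$ we show that only $O(\log\log\la)$ dyadic frequency scales contribute significantly to an increment of a given length. The higher scales are removed by a local smoothing estimate, in which any fixed power of $\log\la$ can be tolerated. The main term is controlled by a square function estimate with the exact power of the logarithm, valid for all frequencies up to $\la$ at once. Apart from textbook facts, the proof of Theorem \ref{thm:main} is self-contained.

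\subsubsection*{Notation}
Throughout, $\gamma=\frac12-\frac1p$. Constants implied by $\lc$ and $\approx$ may depend on $p$ and on fixed cutoff functions, but on no frequency or scale parameter. The spectrum of a function is the support of its Fourier transform, and $m(D)$ is the operator with Fourier multiplier $m$. We put $e(\theta)=(\cos\theta,\sin\theta)$, and $e^\perp$ is the rotation of $e$ by $\pi/2$.

\section{Proof of Theorem \ref{thm:main}}

Fix a real even $\phi\in C_c^\infty((-2,2))$ which equals $1$ on $[-1,1]$, and let
\[
\beta_0(s)=\phi(s)-\phi(2s),\qquad \beta(s)=|s|^{-1/2}\beta_0(s).
\]
Fix also a real Schwartz function $\vth$ with spectrum in $[-1,1]$ and $\vth\ge1$ on $I$. For $j\ge10$ define
\[
f_j=\beta(2^{-j}|D|)f,\qquad T_jf(x,t)=\vth(t)e^{it|D|}f_j(x).
\]
The space-time spectrum of $T_jf$ lies in the set
\begin{equation}\label{eq:spectrum}
\big\{(\xi,\tau):\ 2^{j-1}\le|\xi|\le2^{j+1},\ \big|\tau-|\xi|\big|\le1\big\}.
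\end{equation}
The main term of $A_tf$ will be a sum of the form $\sum_j2^{-j/2}T_jf$, and we begin by estimating the variation of such sums. The following lemma is a two-norm version of the embedding in \cite{FV}.

\begin{lemma}\label{lem:var}
Let $2<p<\infty$. For $1\le j\le n$ let $h_j\in L^2(\R)$ have spectrum in $[-2^{j+2},2^{j+2}]$, and put $h=\sum_j2^{-j/2}h_j$. Then for every integer $M\ge1$
\[
\sup_I|h|+|h|_{V_2}\lc M^{1/2}\Big(\sum_j\|h_j\|_2^2\Big)^{1/2}+2^{-\gamma M}\Big(\sum_j\|h_j\|_p^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Write $H_q=(\sum_j\|h_j\|_q^q)^{1/q}$, and set $h_j=0$ for $j\notin[1,n]$. Bernstein's inequality gives
\[
2^{-j/2}\|h_j\|_\infty\lc\min\big\{\|h_j\|_2,\ 2^{-\gamma j}\|h_j\|_p\big\}.
\]
Using the first bound for $j\le M$ and the second for $j>M$, we obtain the estimate for $\sup_I|h|$.

Now fix $t_1<\dots<t_N$ in $I$ and write $\Delta_ig=g(t_{i+1})-g(t_i)$. Define integers $k(i)\ge0$ by
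\[
2^{-k(i)-1}<t_{i+1}-t_i\le2^{-k(i)}.
\]
If $N_k$ is the number of $i$ with $k(i)=k$, then $\sum_k2^{-k}N_k\le2$. The left endpoints of the intervals $[t_i,t_{i+1}]$ with $k(i)<j$ are $2^{-j}$-separated, and so are the right endpoints. The Plancherel--P\'olya inequality therefore gives
\begin{equation}\label{eq:PP}
\sum_{i:\,k(i)<j}|\Delta_ih_j|^q\lc2^j\|h_j\|_q^q,\qquad q\in\{2,p\}.
\end{equation}
We decompose
\[
\Delta_ih=\sum_{d\in\Z}u_{i,d},\qquad u_{i,d}=2^{-(k(i)+d)/2}\Delta_ih_{k(i)+d},
\]
and distinguish three ranges of $d$.

Let $d\le0$. By the Cauchy--Schwarz and Bernstein inequalities,
\[
\sum_{i:\,k(i)=k}|\Delta_ih_j|^2\le2^{-k}\|h_j'\|_2^2\lc2^{2j-k}\|h_j\|_2^2.
\]
Taking $j=k+d$ and summing in $k$ gives $\sum_i|u_{i,d}|^2\lc2^dH_2^2$.

The terms with $1\le d\le M$ are treated together. By \eqref{eq:PP} with $q=2$,
\begin{equation}\label{eq:middle}
\sum_i\Big|\sum_{d=1}^Mu_{i,d}\Big|^2\le M\sum_j2^{-j}\sum_{i:\,k(i)<j}|\Delta_ih_j|^2\lc MH_2^2.
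\end{equation}

Let $d>M$. We apply H\"older's inequality in $i$, then \eqref{eq:PP} with $q=p$, and then H\"older's inequality in $k$. Since $2\gamma+2/p=1$,
\[
\sum_i|u_{i,d}|^2\lc2^{-2\gamma d}\sum_{k\ge0}(2^{-k}N_k)^{2\gamma}\|h_{k+d}\|_p^2\lc2^{-2\gamma d}H_p^2.
\]
The triangle inequality in $\ell^2$ completes the proof.
\end{proof}

To estimate the two norms in Lemma \ref{lem:var} for $h_j=T_jf(x,\cdot)$ we need two facts of a standard nature. For a unit vector $e$ and $a,b>0$ let
\[
w_e^{a,b}(x)=ab\,\big(1+a^2\inn xe^2+b^2\inn x{e^\perp}^2\big)^{-2}.
\]
These weights all have the same integral. By scaling, for each fixed $C$ there is a Schwartz function $\Phi$ with
\begin{equation}\label{eq:Phi}
|\Phi|\lc w_e^{a,b},\qquad \widehat\Phi(\eta)=1\ \text{ if }\ |\inn\eta e|\le Ca\ \text{ and }\ |\inn\eta{e^\perp}|\le Cb.
\end{equation}

\begin{lemma}\label{lem:weight}
Let $w=w_e^{a,b}$, and let $m_\nu$ be finitely many smooth multipliers such that
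\[
\sum_\nu\big|(a\partial_e)^{i}(b\partial_{e^\perp})^{k}m_\nu(\xi)\big|^2\le\kappa^2\qquad\text{for }i+k\le2\text{ and all }\xi.
\]
Then $\sum_\nu w*|m_\nu(D)g|^2\lc\kappa^2\,w*|g|^2$ pointwise, for all $g\in L^2$.
\end{lemma}

\begin{proof}
After an affine change of variables we may take $a=b=1$ and evaluate at the origin. Then $w*|g|^2(0)\approx\|\widehat g\|_{H^{-2}}^2$. The map $v\mapsto(m_\nu v)_\nu$ from $H^{-2}$ to $\ell^2(H^{-2})$ is the adjoint of the map $(v_\nu)\mapsto\sum_\nu\overline{m_\nu}v_\nu$ from $\ell^2(H^2)$ to $H^2$. The latter has norm $O(\kappa)$ by the Leibniz rule and the Cauchy--Schwarz inequality.
\end{proof}

For $l\ge0$ let $\cD_l$ be the set of dyadic intervals $\Theta\subset[0,1)$ of length $2^{-l}$. Let $c_\Theta$ be the center of $\Theta$ and $e_\Theta=e(c_\Theta)$. Fix $\psi\in C_c^\infty((-\frac32,\frac32))$ with $\psi=1$ on $[-1,1]$. We denote by $S_\Theta$ the Fourier projection to the sector $\{\arg\xi\in\Theta\}$, and by $P_\Theta$ the operator with multiplier $\psi(2^l(\arg\xi-c_\Theta))$.

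\begin{lemma}\label{lem:sectors}
Uniformly in $l\ge0$,
\[
\sum_{\Theta\in\cD_l}\|S_\Theta f\|_4^4\lc\sum_{\Theta\in\cD_l}\|P_\Theta f\|_4^4\lc\|f\|_4^4.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $S_\Theta=S_\Theta P_\Theta$ and $S_\Theta$ is a product of two half-plane projections.

In the coordinates $\xi=\eta_1e_\Theta+2^{-l}\eta_2e_\Theta^\perp$ the multiplier of $P_\Theta$ is supported in $\{\eta_1\ge0\}$ and equals $\psi(2^l\arctan(2^{-l}\eta_2/\eta_1))$ there. It is homogeneous of degree zero and smooth away from the origin, uniformly in $l$, so it maps $L^\infty$ to $BMO$. Let $M^\#_\Theta$ be the sharp maximal operator taken in the dual coordinates. Then
\[
\sup_\Theta\|M^\#_\Theta P_\Theta f\|_\infty\lc\|f\|_\infty,\qquad
\sum_\Theta\|M_\Theta^\#P_\Theta f\|_2^2\lc\sum_\Theta\|P_\Theta f\|_2^2\lc\|f\|_2^2.
\]
Marcinkiewicz interpolation on $\R^2\times\cD_l$ gives $\sum_\Theta\|M^\#_\Theta P_\Theta f\|_4^4\lc\|f\|_4^4$. It remains to apply the Fefferman--Stein inequality $\|g\|_4\lc\|M^\#_\Theta g\|_4$ for $g\in L^4$ \cite{FS}, whose constant is unaffected by a linear change of variables.
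\end{proof}

We come to the square function estimate. Its proof follows the $L^4$ method of C\'ordoba \cite{Cordoba} and Carbery \cite{Carbery}, with a Whitney decomposition as in \cite{TVV}. We avoid both the Nikodym maximal function and the angular square function. Instead, each of the $O(n)$ angular scales is shown to contribute $O(\|f\|_4^4)$, however many dyadic frequencies are present.

\begin{lemma}\label{lem:square}
For $2\le p\le4$ and $n\ge10$,
\[
\Big\|\Big(\sum_{j=10}^n\int_\R|T_jf(\cdot,t)|^2\ud t\Big)^{1/2}\Big\|_p\lc n^{\frac12-\frac1p}\|f\|_p.
\]
\end{lemma}

\begin{proof}
The case $p=2$ is Plancherel's theorem, so by interpolation it suffices to treat $p=4$. Sector projections are bounded on $L^4$ and $T_j$ commutes with rotations. We may therefore assume that
\begin{equation}\label{eq:sector}
f\in L^2\cap L^4\quad\text{has spectrum in }\{\tfrac14\le\arg\xi\le\tfrac34\}.
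\end{equation}
Put $f_{j,\Theta}=S_\Theta f_j$, and write $g^\rho=\widehat\vth(\rho-|D|)g$ for $\rho\in\R$. By Plancherel's theorem in $t$,
\[
W_j:=\int|T_jf(\cdot,t)|^2\ud t=\frac1{2\pi}\int|f_j^\rho|^2\ud\rho.
\]
Define $W_{j,\Theta}$ in the same way, with $S_\Theta f$ in place of $f$. We have to show that
\begin{equation}\label{eq:goal}
\sum_{10\le j\le j'\le n}\int W_jW_{j'}\ud x\lc n\|f\|_4^4.
\end{equation}

Fix $j\le j'$ and let $l_*=\lfloor j/2\rfloor$. A Whitney decomposition, stopped at level $l_*$, partitions $[0,1)^2$ into squares $\Theta\times\Theta'$ with $\Theta,\Theta'\in\cD_l$ and $l\le l_*$. These satisfy $\dist(\Theta,\Theta')\le2^{1-l}$, and also $\dist(\Theta,\Theta')\ge2^{-l}$ unless $l=l_*$. Let $\mathcal W_j$ be the set of these pairs. Then
\[
f_j^\rho f_{j'}^{\rho'}=\sum_{(\Theta,\Theta')\in\mathcal W_j}f_{j,\Theta}^\rho f_{j',\Theta'}^{\rho'}.
\]
We claim that for fixed $\rho,\rho'$ the spectra of the summands have bounded overlap. Let $\eta=\xi+\xi'$, where $\xi$ and $\xi'$ lie in the spectra of the two factors and form the angle $\alpha$. Then
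\[
|\xi|+|\xi'|-|\eta|=\frac{2|\xi||\xi'|(1-\cos\alpha)}{|\xi|+|\xi'|+|\eta|}\approx2^j\alpha^2.
\]
Since $|\xi|+|\xi'|=\rho+\rho'+O(1)$, it follows that
\[
1+\big|\rho+\rho'-|\eta|\big|\approx1+2^j\alpha^2\approx2^{j-2l}.
\]
So $\eta$ determines $l$ up to $O(1)$ choices. Moreover $\arg\eta$ lies within $O(2^{-l})$ of both $\Theta$ and $\Theta'$, and the claim follows. Using Plancherel's theorem and integrating in $\rho$ and $\rho'$, we get
\begin{equation}\label{eq:whitney}
\int W_jW_{j'}\ud x\lc\sum_{(\Theta,\Theta')\in\mathcal W_j}\int W_{j,\Theta}W_{j',\Theta'}\ud x.
\end{equation}

Next we locate the frequencies that contribute to a term on the right. A point of the spectrum of $W_{j,\Theta}$ has the form $\eta=\xi-\tilde\xi$, where $\xi$ and $\tilde\xi$ lie in the spectrum of $f_{j,\Theta}$ and $||\xi|-|\tilde\xi||\le2$. From $\inn\eta{\xi+\tilde\xi}=|\xi|^2-|\tilde\xi|^2$ we see that
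\[
|\inn\eta{e(\theta)}|\lc1\qquad\text{for some }\theta\in\overline\Theta.
\]
Suppose that $\eta$ also lies in the spectrum of $W_{j',\Theta'}$. If $l<l_*$, the same bound holds for some $\theta'\in\overline{\Theta'}$, and $2^{-l}\le|\theta-\theta'|\le1$ forces $|\eta|\lc2^l$. If $l=l_*$, we have directly $|\eta|\lc1+2^{j-l}\lc2^l$. In both cases
\[
|\eta|\lc2^l,\qquad|\inn\eta{e_\Theta}|+|\inn\eta{e_{\Theta'}}|\lc1.
\]
Let $w_\Theta=w_{e_\Theta}^{1,2^l}$. By Plancherel's theorem we may convolve each factor with the corresponding function $\Phi$ from \eqref{eq:Phi} without changing the integral. Hence
\begin{equation}\label{eq:smoothed}
\int W_{j,\Theta}W_{j',\Theta'}\ud x\lc\int(w_\Theta*W_{j,\Theta})(w_{\Theta'}*W_{j',\Theta'})\ud x.
\end{equation}

We now remove the propagator. Choose $\chi\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$. Then $e^{it|D|}f_{j,\Theta}=m_t(D)f_{j,\Theta}$, where
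\[
m_t(\xi)=e^{it|\xi|}\chi(2^{-j}|\xi|)\,\psi(2^l(\arg\xi-c_\Theta)).
\]
On the support of $m_t$ the derivative of $|\xi|$ in the direction $e_\Theta^\perp$ is $O(2^{-l})$, and the second derivatives of $|\xi|$ are $O(2^{-j})$. Derivatives of order $k$ of the cutoffs are $O(2^{(l-j)k})$. Since $2l\le j$, Lemma \ref{lem:weight} applies with $a=1$, $b=2^l$ and $\kappa\lc(1+|t|)^2$. Integration against $\vth(t)^2\ud t$ yields
\begin{equation}\label{eq:energy}
w_\Theta*W_{j,\Theta}\lc w_\Theta*|f_{j,\Theta}|^2.
\end{equation}
The same holds for $j'$ and $\Theta'$, because $2l\le j'$.

The weights $w_\Theta$ do not depend on $j$, so we can sum in $j$ and $j'$ inside the integral. Let $G_\Theta=\sum_{j=10}^n|f_{j,\Theta}|^2$. By \eqref{eq:whitney}, \eqref{eq:smoothed} and \eqref{eq:energy}, the left side of \eqref{eq:goal} is at most a constant times
\[
\sum_{0\le l\le n/2}\ \sum_{\substack{\Theta,\Theta'\in\cD_l\\ \dist(\Theta,\Theta')\le2^{1-l}}}\int(w_\Theta*G_\Theta)(w_{\Theta'}*G_{\Theta'})\ud x
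\lc\sum_{0\le l\le n/2}\ \sum_{\Theta\in\cD_l}\|G_\Theta\|_2^2.
\]
The Littlewood--Paley inequality gives $\|G_\Theta\|_2^2\lc\|S_\Theta f\|_4^4$, and \eqref{eq:goal} follows from Lemma \ref{lem:sectors}.
\end{proof}

The last lemma is a local smoothing estimate with logarithmic loss. The loss $2^{\varepsilon j}$ in the theorem of Guth, Wang and Zhang \cite{GWZ} would be too large for our purpose. The lemma itself is not new. The preprint \cite{OpenAI} proves local smoothing with loss $j^{1/2}$, and Cushman, Demeter and Wu have obtained the square function estimate for the cone with the optimal loss $j^{1/4}$; we know the latter result from the account in \cite[\S1.1]{Temur}.

We include a short proof so that Theorem \ref{thm:main} does not depend on these preprints. Its first half exploits the interlacing of points that satisfy an additive relation, an idea we associate with the work of Cushman, Demeter and Wu on convex curves. It may well be close to their argument for the cone, and we claim no priority for it. The second half is a version of the Kakeya type estimates in \cite{MSS} and \cite{GWZ}.

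\begin{lemma}\label{lem:LS}
For $2\le p\le4$ and $j\ge10$ we have $\|T_jf\|_{L^p(\R^3)}\lc j^{3/4}\|f\|_p$.
\end{lemma}

\begin{proof}
As before we may take $p=4$ and assume \eqref{eq:sector}. Choose $\zeta\in C_c^\infty((-1,1))$ with $\sum_{\nu\in\Z}\zeta(\cdot-\nu)=1$, and put
\[
F_\nu=T_j\big[\zeta(2^{j/2}\arg D-\nu)f\big],\qquad\theta_\nu=2^{-j/2}\nu,\qquad Q=\sum_\nu|F_\nu|^2.
\]
Then $T_jf=\sum_\nu F_\nu$, and $F_\nu=0$ unless $\theta_\nu\in[0,1)$. With norms taken on $\R^3$, we shall prove that
\begin{align}
\Big\|\sum_\nu F_\nu\Big\|_4^2&\lc j\,\|Q\|_2,\label{eq:reverse}\\
\|Q\|_2^2&\lc j\,\|f\|_4^4.\label{eq:kakeya}
\end{align}
Together these give the lemma.

\smallskip
\noindent\textit{Proof of \eqref{eq:reverse}.}
By the triangle inequality we may restrict $\nu$ to one residue class modulo a large absolute constant $K$. We claim that
\[
\int_{\R^3}F_{\nu_1}\overline{F_{\nu_2}}F_{\nu_3}\overline{F_{\nu_4}}=0
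\]
unless the unordered pairs $\{\nu_1,\nu_3\}$ and $\{\nu_2,\nu_4\}$ coincide, or they interlace in the sense that
\begin{equation}\label{eq:interlace}
(\nu_2-\nu_1)(\nu_2-\nu_3)(\nu_4-\nu_1)(\nu_4-\nu_3)<0.
\end{equation}

If the integral is nonzero, then by \eqref{eq:spectrum} there are points $\xi_i=|\xi_i|e(\alpha_i)$ with $|\xi_i|\approx2^j$, $\alpha_i\in[0,1]$ and $|\alpha_i-\theta_{\nu_i}|\le2^{-j/2}$, such that
\[
\xi_1+\xi_3=\xi_2+\xi_4,\qquad\big||\xi_1|+|\xi_3|-|\xi_2|-|\xi_4|\big|\le4.
\]
Let $q(\alpha)=2\sin\frac{\alpha-\alpha_1}2\sin\frac{\alpha-\alpha_3}2$. On $[0,1]$ this function has the same sign as $(\alpha-\alpha_1)(\alpha-\alpha_3)$, and comparable size. Moreover
\[
|\xi_i|\,q(\alpha_i)=|\xi_i|\cos\tfrac{\alpha_1-\alpha_3}2-\big\langle\xi_i,e\big(\tfrac{\alpha_1+\alpha_3}2\big)\big\rangle.
\]
Since $q(\alpha_1)=q(\alpha_3)=0$, we conclude that
\begin{equation}\label{eq:q}
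\big|\,|\xi_2|q(\alpha_2)+|\xi_4|q(\alpha_4)\big|\le4.
\end{equation}

Suppose first that the two pairs have no index in common. Then both terms in \eqref{eq:q} have size $\gtrsim K^2$, so they have opposite signs. This is \eqref{eq:interlace}.

Suppose next that the pairs share an index but do not coincide. By symmetry we may assume $\nu_1=\nu_2$, $\nu_3\ne\nu_4$ and $|\nu_4-\nu_1|\ge|\nu_3-\nu_1|$, so that $\nu_4\ne\nu_1$. Then
\[
|\xi_2||q(\alpha_2)|\lc1+|\nu_3-\nu_1|\lc|\nu_4-\nu_1|,\qquad
|\xi_4||q(\alpha_4)|\gtrsim K|\nu_4-\nu_1|.
\]
This contradicts \eqref{eq:q} if $K$ is large, and the claim is proved.

For $y\in\R$ consider the function
\[
\cL_y=\sum_{\nu,\mu}\sgn(\mu-\nu)e^{i(\mu-\nu)y}F_\nu\overline{F_\mu},
\]
where $\sgn0=0$. It is purely imaginary, so $|\cL_y|^2=-\cL_y^2$. We expand the square and symmetrize in $\nu_2$ and $\nu_4$. This gives
\[
\|\cL_y\|_2^2=-\frac12\sum_{\nu_1,\dots,\nu_4}s(\nu_1,\dots,\nu_4)\,e^{i(\nu_2+\nu_4-\nu_1-\nu_3)y}\int F_{\nu_1}\overline{F_{\nu_2}}F_{\nu_3}\overline{F_{\nu_4}},
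\]
where
\[
s(\nu_1,\dots,\nu_4)=\sgn(\nu_2-\nu_1)\sgn(\nu_4-\nu_3)+\sgn(\nu_4-\nu_1)\sgn(\nu_2-\nu_3).
\]
Under \eqref{eq:interlace} the two terms of $s$ cancel. Only the coinciding pairs remain, and thus
\[
\|\cL_y\|_2^2=\sum_{\nu\ne\mu}\int|F_\nu|^2|F_\mu|^2\le\|Q\|_2^2.
\]
The conjugate Dirichlet kernel $d_j(y)=\sum_{|k|\le2^j}\sgn(k)e^{-iky}$ has norm $O(j)$ in $L^1(0,2\pi)$, and
\[
\Big|\sum_\nu F_\nu\Big|^2=\sum_\nu|F_\nu|^2+\frac1{2\pi}\int_0^{2\pi}d_j(y)\,\cL_y\ud y.
\]
Minkowski's inequality now gives \eqref{eq:reverse}.

\smallskip
\noindent\textit{Proof of \eqref{eq:kakeya}.}
On the spectrum of $F_\nu$ we have $\tau-\inn\xi{e(\theta_\nu)}=O(1)$. Hence every point $(\eta,\tau)$ in the spectrum of $|F_\nu|^2$ satisfies
\begin{equation}\label{eq:plank}
|\tau-\inn\eta{e(\theta_\nu)}|\le C_0,\qquad|\inn\eta{e(\theta_\nu)^\perp}|\lc2^{j/2},\qquad|\eta|\lc2^j,
\end{equation}
for an absolute constant $C_0$. For $(\eta,\tau)\in\R^3$ define
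\[
Z=\{\theta\in[0,1]:|\tau-\inn\eta{e(\theta)}|\le C_0\},\qquad
\Lambda=\big(1+|\eta|+\big||\eta|^2-\tau^2\big|\big)^{1/2}.
\]
If $\theta\in Z$, then $\inn\eta{e(\theta)^\perp}^2=|\eta|^2-\tau^2+O(1+|\eta|)$, and therefore
\begin{equation}\label{eq:Lambda}
\Lambda^2\approx1+|\eta|+\inn\eta{e(\theta)^\perp}^2.
\end{equation}
In particular $\Lambda\lc2^{j/2}$ whenever \eqref{eq:plank} holds.

The set $Z$ is a union of $O(1)$ intervals, and each has length $O(1/\Lambda)$. Indeed, let $[\theta-y,\theta+y]$ be one of them. We have
\[
\inn\eta{e(\theta\pm y)-e(\theta)}=\pm\inn\eta{e(\theta)^\perp}\sin y-\inn\eta{e(\theta)}(1-\cos y),
\]
and both of these quantities are $O(1)$. Hence $y|\inn\eta{e(\theta)^\perp}|+y^2|\inn\eta{e(\theta)}|\lc1$, and \eqref{eq:Lambda} gives $y\Lambda\lc1$.

Let $l_0=\lfloor j/2\rfloor-1$. We partition $\R^3$ into the sets $\Omega_l=\{2^l\le\Lambda<2^{l+1}\}$, $0\le l<l_0$, and $\Omega_{l_0}=\{\Lambda\ge2^{l_0}\}$. For $\Theta\in\cD_l$ put $Q_\Theta=\sum_{\theta_\nu\in\Theta}|F_\nu|^2$, so that $Q=\sum_{\Theta\in\cD_l}Q_\Theta$.

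At a point $(\eta,\tau)\in\Omega_l$, the Fourier transform $\widehat{Q_\Theta}$ can be nonzero only if $\Theta$ meets $Z$, which happens for $O(1)$ intervals $\Theta\in\cD_l$. When it is nonzero we have $\Lambda\approx2^l$, and \eqref{eq:Lambda} shows that $|\eta|\lc2^{2l}$ and $|\inn\eta{e_\Theta^\perp}|\lc2^l$. Let $\widetilde w_\Theta=w_{e_\Theta}^{2^{2l},2^l}$. Plancherel's theorem and \eqref{eq:Phi} give
\begin{equation}\label{eq:envelopes}
\|Q\|_2^2\lc\sum_{l=0}^{l_0}\sum_{\Theta\in\cD_l}\int_\R\big\|\widetilde w_\Theta*Q_\Theta(\cdot,t)\big\|_{L^2(\R^2)}^2\ud t.
\end{equation}

For $\theta_\nu\in\Theta$ we can write $F_\nu(x-te_\Theta,t)=\vth(t)\,m_{\nu,t}(D)P_\Theta f(x)$, where
\[
m_{\nu,t}(\xi)=e^{it(|\xi|-\inn\xi{e_\Theta})}\beta(2^{-j}|\xi|)\,\zeta(2^{j/2}\arg\xi-\nu).
\]
To check the hypothesis of Lemma \ref{lem:weight}, write $\xi=2^jue_\Theta+2^{j-l}ve_\Theta^\perp$, so that $u\approx1$ and $|v|\lc1$ on the support. Let $\epsilon=2^{2l-j}\le1$. Then
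\[
2^{2l}\partial_{e_\Theta}=\epsilon\partial_u,\qquad2^l\partial_{e_\Theta^\perp}=\epsilon\partial_v.
\]
Each of the functions
\[
\epsilon\,(|\xi|-\inn\xi{e_\Theta}),\qquad2^{-j}|\xi|,\qquad\epsilon^{1/2}\,2^{j/2}(\arg\xi-c_\Theta)
\]
has uniformly bounded derivatives in $(u,v)$. The supports of the $m_{\nu,t}$ have bounded overlap, so Lemma \ref{lem:weight} applies with $a=2^{2l}$, $b=2^l$ and $\kappa\lc(1+|t|)^2$. We obtain
\[
\big(\widetilde w_\Theta*Q_\Theta(\cdot,t)\big)(x-te_\Theta)\lc\vth(t)^2(1+|t|)^4\,\big(\widetilde w_\Theta*|P_\Theta f|^2\big)(x).
\]
The integral in \eqref{eq:envelopes} is therefore $O(\|P_\Theta f\|_4^4)$, and \eqref{eq:kakeya} follows from Lemma \ref{lem:sectors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, conclusion]
Let $f\in L^p\cap E(\la)$ and $n=\lceil\log_2\la\rceil$, so that
\[
f=\phi(2^{-9}|D|)f+\sum_{j=10}^n\beta_0(2^{-j}|D|)f.
\]
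The multiplier of $A_t$ is $J_0(t|\xi|)$. For $s\ge1$,
\[
J_0(s)=\sum_\pm e^{\pm is}\big(c_\pm s^{-1/2}+r_\pm(s)\big),\qquad|r_\pm^{(k)}(s)|\lc_k s^{-3/2-k};
\]
see \cite[Chapter VIII]{Stein}. Put $T_j^+f=T_jf$ and $T_j^-f=\overline{T_j\overline f}$. Lemmas \ref{lem:square} and \ref{lem:LS} hold for both signs. For $t\in I$ we get
\begin{equation}\label{eq:decomp}
A_tf(x)=\frac{t^{-1/2}}{\vth(t)}\sum_\pm c_\pm\sum_{j=10}^n2^{-j/2}T_j^\pm f(x,t)+\cR f(x,t),
\end{equation}
where $\cR f$ collects the low frequency term and the contributions of $r_\pm$.

We first dispose of $\cR f$. If $a$ ranges over a bounded subset of $C_c^\infty((\frac14,4))$ and $t\in I$, the kernel of $e^{\pm it|D|}a(2^{-j}|D|)$ has $L^1$ norm $O(2^{j/2})$; see \cite[Chapter IX]{Stein}. By interpolation with $L^2$, this operator has norm $O(2^{\gamma j})$ on $L^p$. So the $j$th term of $\cR f(\cdot,t)$ and its $t$-derivative have $L^p$ norm $O(2^{(\gamma-1/2)j}\|f\|_p)=O(2^{-j/p}\|f\|_p)$. The low frequency term and its $t$-derivative are given by uniformly integrable kernels. Summing in $j$ and using Minkowski's inequality, we obtain
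\begin{equation}\label{eq:remainder}
\Big\|\,\|\cR f(x,\cdot)\|_{H^1(I)}\Big\|_{L^p_x}\lc\|f\|_p.
\end{equation}
The $H^1(I)$ norm controls both the $2$-variation and the norm in part (ii).

By \eqref{eq:spectrum} the function $T_j^\pm f(x,\cdot)$ has spectrum in $\{2^{j-2}\le|\tau|\le2^{j+2}\}$. Hence
\[
\Big\|\sum_j2^{-j/2}T_j^\pm f(x,\cdot)\Big\|_{H^{1/2}}^2\lc\sum_j\|T_j^\pm f(x,\cdot)\|_2^2.
\]
Multiplication by $\upsilon(t)t^{-1/2}/\vth(t)$ is bounded on $H^{1/2}$. Part (ii) now follows from \eqref{eq:decomp}, \eqref{eq:remainder} and Lemma \ref{lem:square}.

For part (i), note that $|gh|_{V_2}\lc_g\sup_I|h|+|h|_{V_2}$ for Lipschitz functions $g$. We apply this with $g(t)=t^{-1/2}/\vth(t)$, use Lemma \ref{lem:var} with $h_j=T_j^\pm f(x,\cdot)$, and take the $L^p$ norm in $x$. By Lemma \ref{lem:square} and \eqref{eq:remainder},
\begin{equation}\label{eq:final}
\|V_2^IAf\|_p\lc M^{1/2}n^\gamma\|f\|_p+2^{-\gamma M}\sum_\pm\Big(\sum_{j=10}^n\|T_j^\pm f\|_{L^p(\R^3)}^p\Big)^{1/p}.
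\end{equation}
By Lemma \ref{lem:LS} the last term is $O(2^{-\gamma M}n^2\|f\|_p)$. The choice $M=\lceil2\gamma^{-1}\log_2n\rceil$ gives
\[
\|V_2^IAf\|_p\lc n^{\gamma}(\log n)^{1/2}\|f\|_p,
\]
which is the assertion.
\end{proof}

\begin{remark}\label{rem:p2}
Theorem \ref{thm:exponent} does not extend to $p=2$, where $B_2(\la)\approx(\log\la)^{1/2}$. For the upper bound take $M=n$ in the proof of Lemma \ref{lem:var}, so that no terms with $d>M$ occur, and use Lemma \ref{lem:square} with $p=2$.

The lower bound comes from a smoothed form of Stein's example for the maximal operator. Let $\Psi\in E(1)$ be a nonnegative Schwartz function with $\Psi\ge1$ on the unit disc, and let $f=\sum_{j=1}^n2^j\Psi(2^j\cdot)$. Then $f\in E(2^n)$ and $\|f\|_2\lc n^{1/2}$. For $1\le|x|\le\frac54$ we have $A_{|x|}f(x)\gtrsim n$ and $A_2f(x)=O(1)$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} identifies, up to the endpoint, the smoothness needed to restore boundedness. For $2<p\le4$ the inequality
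\[
\|V_2^IAf\|_p\lc\big\|(\log(2-\Delta))^af\big\|_p
\]
holds if $a>\frac12-\frac1p$ and fails if $0\le a<\frac12-\frac1p$. To prove it, split $f$ into a low frequency part and the pieces
\[
\big[\phi(2^{-2^{i}}|D|)-\phi(2^{-2^{i-1}}|D|)\big]f,\qquad i\ge4.
\]
By Mikhlin's theorem the $i$th piece has $L^p$ norm $O(2^{-ia})$ times the right side, and Theorem \ref{thm:main}(i) gives the convergent series $\sum_i2^{i(\gamma-a)}i^{1/2}$. The failure follows from \eqref{eq:lower}, since the right side is $O((\log\la)^a\|f\|_p)$ for $f\in E(\la)$.
\end{remark}

\begin{remark}
The iterated logarithm enters only through the Cauchy--Schwarz inequality in \eqref{eq:middle}. It is absent if the spectrum of $f$ meets a bounded number of dyadic annuli: one can then take $M=n$ and pay only for the nonzero $h_j$.

It would be absent for all $f$ if Lemma \ref{lem:LS} held at $p=4$ with $j^{1/4}$ in place of $j^{3/4}$. Indeed, interpolation would give
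\[
\|T_jf\|_{L^p(\R^3)}\lc j^\gamma\|\chi(2^{-j}|D|)f\|_p,
\]
and $\sum_j\|\chi(2^{-j}|D|)f\|_p^p\lc\|f\|_p^p$ for $p\ge2$. Then \eqref{eq:final} with $M=1$ would yield $B_p(\la)\approx(\log\la)^{1/2-1/p}$. To our knowledge this sharp form of local smoothing is open.
\end{remark}

\end{document}
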